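\documentclass{article}

\usepackage{amsmath, amsthm, amssymb, bm}
\usepackage{natbib}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{spec}[theo]{Prior Specification}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bZ}{\bm{Z}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bt}{\bm{t}}
\newcommand{\KL}[2]{\mathrm{KL}(#1\,\|\,#2)}
\newcommand{\TPE}{\mathcal{T}^{\mathrm{PE}}}

\title{Compound regret of nonparametric Bayes rules\\ via prior mass alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ignatiadis and Kankanala proved that, in the Gaussian compound decision problem, the posterior mean under a Dirichlet process mixture prior nearly matches the best permutation equivariant rule. We give a short, self-contained proof of their theorem. It uses no covering numbers, tests, posterior contraction theorem or regret--Hellinger inequality. The argument compares a posterior draw with a single kernel density estimator, and it applies to every prior that puts enough mass on one Kullback--Leibler neighborhood. It also improves the original bound by a factor of $\sqrt{\log n}$.
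\end{abstract}

\section{Introduction}

Empirical Bayes (EB) methods estimate many parameters at once by learning a latent distribution $G$ from the data. A Bayesian can instead place a prior on $G$ and average over the posterior. \citet{IK} showed that this alternative is competitive even when the parameters are fixed and no latent distribution exists. Their main result (Theorem~3 in the September 2026 version) bounds the regret of the posterior mean against the best permutation equivariant rule.

Their proof has several layers. It establishes posterior contraction in Hellinger distance by covering the class of Gaussian mixtures. It passes from Hellinger distance to regret through the inequality of \citet{JZ}, and a second covering, of regularized Bayes rules, makes this passage uniform in $G$. Posterior tails are controlled by Dirichlet process conjugacy. Finally, a theorem of \citet{GR} relates the separable oracle to the equivariant one.

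This paper rests on the observation that uniformity in $G$ is unnecessary. A Bayes rule is determined by the marginal density and its derivative. For Gaussian mixtures, both are values of fixed linear smoothers, up to an error of $1/n$. Prior mass by itself forces the posterior to reproduce such linear statistics of the data, and the regret only involves an \emph{integral} of their squared errors.

Our contributions are as follows. First, we prove a regret bound for an arbitrary prior on $G$, with no condition on its support, tails or entropy. Second, we deduce the theorem of \citet{IK}, for all of their priors and with a smaller logarithmic factor. Every step is proved here, including the prior mass bound and the comparison of the two oracles. We rely only on textbook facts and on the stick-breaking construction of the Dirichlet process.

Section~\ref{sec:cd} states the results, Section~\ref{sec:conclusion} concludes, and Section~\ref{sec:ideas} outlines the argument. Appendix~\ref{sec:proofs} contains the complete proofs.

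\subsection{Literature review: Regret via hierarchical Bayes}

\citet{Datta} proved asymptotic optimality of Bayes compound rules in compact exponential families. The work closest to ours, apart from \citet{IK}, is that of \citet{Cannella}. They obtain regret rates for independent and identically distributed parameters by combining posterior contraction with a regret--Hellinger inequality. \citet{CW} simplify and sharpen the inequality of \citet{JZ} for compactly supported and light-tailed mixing distributions. Their result addresses one layer of the proof described above. We borrow the algebraic identity for a difference of scores with which their proof begins.

Our other ingredients also have precedents. Lemma~\ref{lem:transfer} is an instance of the Donsker--Varadhan inequality, used as in \citet{Barron} and \citet{TZhang}. \citet{Zhang} builds EB rules from Fourier kernel estimates of the marginal density and its derivative. \citet{GN} use kernel estimators in place of entropy to obtain contraction rates, an approach that \citet{Scricciolo} applies to mixtures. Our kernel is a flat-top kernel \citep{PR} with the Gaussian damping familiar from sampling theory \citep{Qian}. The prior mass bound follows the moment matching method of \citet{GV}.

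The two conclusions of Lemma~\ref{lem:shuffle} are known, from \citet{GR} and \citet{HN}; see \citet{LH} for refinements. We derive both from one mutual information bound. Its proof is the ``privacy blanket'' argument of \citet{Balle}, in the form used by \citet{Girgis}; see also \citet{Su}.

\section{Compound decisions}
\label{sec:cd}

\subsection{Setup}

Fix $M>0$, $n\ge2$ and $\bmu\in[-M,M]^n$. We observe independent $Z_i\sim\mathrm N(\mu_i,1)$, $i=1,\dots,n$, and evaluate a rule $\bt:\RR^n\to\RR^n$ by
\[
R(\bt,\bmu):=\big\{n^{-1}\EE_{\bmu}\|\bt(\bZ)-\bmu\|_2^2\big\}^{1/2}.
\]
The benchmark is the class $\TPE$ of permutation equivariant rules, those with $\bt(\bm z_\pi)=\bt(\bm z)_\pi$ for every $\bm z$ and every permutation $\pi$. With $\varphi$ the standard normal density and $G$ a distribution on $\RR$, let
\[
f_G(z):=\int\varphi(z-u)\,\dd G(u),\qquad
\delta_G(z):=\frac{\int u\,\varphi(z-u)\,\dd G(u)}{f_G(z)}=z+\frac{f_G'(z)}{f_G(z)}.
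\]
We write $G_{\bmu}$ for the empirical distribution of $\mu_1,\dots,\mu_n$, and $f_{\bmu}:=f_{G_{\bmu}}$.

\subsection{Bayesian nonparametrics}

A prior $\Pi$ on $G$ gives the posterior $\dd\Pi(G\mid\bZ)\propto\prod_i f_G(Z_i)\,\dd\Pi(G)$. The resulting posterior mean $\widehat{\bmu}(\Pi)\in\TPE$ has coordinates
\[
\widehat\mu_i(\Pi)=\int\delta_G(Z_i)\,\dd\Pi(G\mid\bZ).
\]
It is well defined for every $\Pi$, because $f_G\le1$ and $|\delta_G(z)|f_G(z)\le|z|+1$. \citet{IK} consider the following Dirichlet process Gaussian mixture (DPGM) priors.

\begin{spec}[DPGM prior]
\label{spec}
Let $G=Q*\mathrm N(0,A)$, with $Q\sim\mathrm{DP}(\alpha,H)$ and $A\sim\Gamma$ independent, and $\alpha>0$. The law $\Gamma$ lives on a bounded interval $[0,\bar A]$. For some $c_1,c_2>0$ and $\kappa,r\ge0$, it satisfies
\begin{equation}
\label{eq:Gamma}
\Gamma(A\le\delta)\ge c_1\delta^r\exp(-c_2\delta^{-\kappa})\quad\text{for all small enough }\delta>0.
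\end{equation}
Either $H=\mathrm N(0,A_H)$ with $A_H>0$, or $H$ has a continuous, strictly positive density on its support $[-R_H,R_H]$, where $R_H\ge M$.
\end{spec}

The original rate and ours are, respectively,
\[
\varepsilon_n(\Pi):=\frac{\log n}{\sqrt n}\vee\big(n^{-\frac1{2+\kappa}}\log^{\frac{\kappa}{2+\kappa}}n\big),
\qquad
\tau_n:=\frac{\log n}{\sqrt n}\vee n^{-\frac1{2+\kappa}}.
\]

\begin{theo}[Compound regret]
\label{thm:main}
Under Specification~\ref{spec}, there is a constant $C$, depending only on $M$ and the specification, such that for all $n\ge2$,
\[
\sup_{\bmu\in[-M,M]^n}\Big\{R\big(\widehat{\bmu}(\Pi),\bmu\big)-\inf_{\bt\in\TPE}R(\bt,\bmu)\Big\}\le C\,\tau_n\log n.
\]
\end{theo}

Since $\tau_n\le 2\varepsilon_n(\Pi)$, this implies the bound $C\varepsilon_n(\Pi)\log^{3/2}n$ of \citet{IK}. For $\kappa=0$, the rate improves from $n^{-1/2}\log^{5/2}n$ to $n^{-1/2}\log^2n$. Theorem~\ref{thm:main} is a consequence of the next result, in which the Dirichlet process plays no role.

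\begin{theo}[Regret from prior mass]
\label{thm:general}
Let $n\ge2$ and $\bmu\in[-M,M]^n$. Let $\Pi$ be any prior on the distributions on $\RR$, and suppose that $\varepsilon>0$ satisfies
\begin{equation}
\label{eq:mass}
\Pi\big(G:\KL{f_{\bmu}}{f_G}\le\varepsilon^2\big)\ge e^{-n\varepsilon^2}.
\end{equation}
Then, for a constant $C$ depending only on $M$,
\[
R^2\big(\widehat{\bmu}(\Pi),\bmu\big)-\inf_{\bt\in\TPE}R^2(\bt,\bmu)\le C\Big(\varepsilon^2+\frac{\log^{3/2}n}{n}\Big)\log^2n .
\]
\end{theo}

\section{Conclusion}
\label{sec:conclusion}

For Gaussian compound decisions with bounded means, the prior mass condition~\eqref{eq:mass} suffices for small regret. We do not claim that our logarithmic factors are optimal. When the means are drawn independently from a compactly supported distribution, the minimax excess mean squared error has order $n^{-1}(\log n/\log\log n)^2$ \citep{CW}, whereas our bound for $\kappa=0$ is $n^{-1}\log^4n$. The contraction, admissibility and heteroscedastic results of \citet{IK} are separate statements, which we neither use nor reprove.

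\section{Proof ideas}
\label{sec:ideas}

Equivariance allows us to shuffle the observations, after which they are nearly independent with common density $f_{\bmu}$ (Lemma~\ref{lem:shuffle}). Draw $G$ from the posterior. Under~\eqref{eq:mass}, the joint law of $G$ and the data is then within Kullback--Leibler divergence $O(1+n\varepsilon^2)$ of the Bayesian's own joint law. Hence sample averages of a function $\psi_G$ behave like $\int\psi_Gf_G$ (Lemma~\ref{lem:transfer}). The function may depend on $G$ in any way, which is why no union bound is needed.

Now let $\widehat f$ be a kernel density estimate whose kernel nearly reproduces every Gaussian mixture (Lemma~\ref{lem:kernel}). By the previous paragraph, $\widehat f$ is close to $f_G$. By a variance calculation, it is also close to $f_{\bmu}$. The same holds for first derivatives (Lemma~\ref{lem:core}), and so $\delta_G$ is close to the oracle rule $\delta_{G_{\bmu}}$.

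\appendix
\setcounter{theo}{0}
\setcounter{equation}{0}
\renewcommand{\thetheo}{S\arabic{theo}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\theHtheo}{app.\arabic{theo}}
\renewcommand{\theHequation}{app.\arabic{equation}}

\section{Proofs for the regret bounds}
\label{sec:proofs}

\subsection{Notation}

Constants $C$, and those implicit in $\lesssim$, depend only on $M$. In Section~\ref{sec:proofmain} they may also depend on Specification~\ref{spec}. Put
\[
f:=f_{\bmu},\qquad L:=M+4\sqrt{\log n},\qquad \omega(z):=\varphi(|z|+M).
\]
Note that $L^2\ge8$, and that $\varphi(z-u)\ge\omega(z)$ whenever $|u|\le M$.

We work in the shuffled model. Let $\pi$ be a uniform random permutation and $\theta_i:=\mu_{\pi(i)}$. Given $\pi$, draw $X_i\sim\mathrm N(\theta_i,1)$ independently. Given $(\pi,\bX)$, draw $G\sim\Pi(\cdot\mid\bX)$. The symbol $\EE$ refers to this joint law. Each $X_i$ has density $f$, and the law of $(G,X_i)$ does not depend on $i$. Let $p$ be the density of $\bX$, and let $m(\bm x):=\int\prod_if_G(x_i)\,\dd\Pi(G)$.

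\subsection{Preliminary lemmata}

\begin{lemm}[Shuffled data are nearly independent]
\label{lem:shuffle}
We have
\[
\KL{p}{f^{\otimes n}}\le C,\qquad \EE\big(\EE[\theta_1\mid\bX]-\EE[\theta_1\mid X_1]\big)^2\le C/n.
\]
\end{lemm}

\begin{proof}
Let $I$ denote mutual information and $\bX_{-1}:=(X_2,\dots,X_n)$. Since $X_1$ and $\bX_{-1}$ are independent given $\theta_1$,
\[
I(\theta_1;\bX_{-1})=I(X_1;\bX_{-1})+I(\theta_1;\bX_{-1}\mid X_1).
\]
By the chain rule and exchangeability, $\KL{p}{f^{\otimes n}}=\sum_iI(X_i;X_1,\dots,X_{i-1})\le nI(X_1;\bX_{-1})$. By Pinsker's inequality, the second quantity in the lemma is at most $2M^2I(\theta_1;\bX_{-1}\mid X_1)$. It therefore suffices to show that $I(\theta_1;\bX_{-1})\le C/n$.

Let $q_a$ be the law of $\bX_{-1}$ given $\pi(1)=a$. By data processing and convexity, $I(\theta_1;\bX_{-1})\le\max_{a\ne b}\KL{q_a}{q_b}$. Fix $a\ne b$, and write $\varphi_l:=\varphi(\cdot-\mu_l)$. Under $q_a$ we see, in random order, one draw from $\varphi_b$ and one draw from each $\varphi_l$ with $l\notin\{a,b\}$. Under $q_b$, the draw from $\varphi_b$ is replaced by one from $\varphi_a$.

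Let $\gamma:=\int\omega\in(0,1)$ and $\nu:=\omega/\gamma$. Generate each of the $n-2$ common draws by tossing a coin: use $\nu$ with probability $\gamma$, and $(\varphi_l-\omega)/(1-\gamma)$ otherwise. Condition on the coins and on the draws of the second kind, which have the same law in both experiments. There remain $N$ values, where $N-1\sim\mathrm{Bin}(n-2,\gamma)$. Under $q_a$ these values, in random order, have density
\[
\ell_b(\bm y):=\frac1N\sum_{i=1}^N\frac{\varphi_b(y_i)}{\nu(y_i)}\ge\gamma
\]
with respect to $\nu^{\otimes N}$. Under $q_b$ they have density $\ell_a$. In both cases $\bX_{-1}$ is obtained by appending the conditioned draws and shuffling. Data processing and $\mathrm{KL}\le\chi^2$ give
\[
\KL{q_a}{q_b}\le\EE\Big[\frac1\gamma\int(\ell_b-\ell_a)^2\,\dd\nu^{\otimes N}\Big]
=\EE\Big[\frac1N\Big]\int\frac{(\varphi_b-\varphi_a)^2}{\omega}\le\frac{C}{(n-1)\gamma}.
\]
The equality holds because $\ell_b-\ell_a$ is an average of $N$ independent, centered terms under $\nu^{\otimes N}$.
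\end{proof}

\begin{lemm}[Change of measure]
\label{lem:transfer}
Assume~\eqref{eq:mass}. Then $\eta:=n^{-1}\KL{p}{m}\le2\varepsilon^2+C/n$. Moreover, if $(G,z)\mapsto\psi_G(z)$ is measurable, and either bounded or nonnegative, then
\begin{equation}
\label{eq:transfer}
\EE\,\psi_G(X_1)\le\eta+\EE\int(e^{\psi_G}-1)f_G .
\end{equation}
\end{lemm}

\begin{proof}
Let $\Pi_0$ be $\Pi$ conditioned on the set in~\eqref{eq:mass}. Then $m(\bm x)\ge e^{-n\varepsilon^2}\int\prod_if_G(x_i)\,\dd\Pi_0(G)$. By Jensen's inequality, and because each $X_i$ has density $f$,
\[
\EE\log\frac{f^{\otimes n}(\bX)}{m(\bX)}\le n\varepsilon^2+n\int\KL{f}{f_G}\,\dd\Pi_0(G)\le2n\varepsilon^2.
\]
Adding $\KL{p}{f^{\otimes n}}\le C$ proves the first claim.

Next let $\psi$ be bounded, and put $c_G:=\int(e^{\psi_G}-1)f_G$. The law of $(G,\bX)$ is $\{p(\bm x)/m(\bm x)\}\prod_if_G(x_i)\,\dd\Pi(G)\,\dd\bm x$, so
\[
\EE\Big[\frac{m(\bX)}{p(\bX)}\exp\Big\{\sum_{i=1}^n\psi_G(X_i)-nc_G\Big\}\Big]=\int\big\{(1+c_G)e^{-c_G}\big\}^n\,\dd\Pi(G)\le1.
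\]
Jensen's inequality yields $-n\eta+n\EE\psi_G(X_1)-n\EE c_G\le0$, which is~\eqref{eq:transfer}. The nonnegative case follows by monotone convergence.
\end{proof}

\begin{lemm}[A kernel for Gaussian mixtures]
\label{lem:kernel}
There are a smooth function $k$ and an absolute constant $C_0\ge1$ with the following properties. For $j\in\{0,1\}$, $\Lambda:=C_0L^{2j}$ and every distribution $G$ on $\RR$:
\begin{enumerate}
\item[(i)] $|f_G^{(j)}|\le L^j(f_G+1/n)$;
\item[(ii)] $\|k^{(j)}\|_1\le\Lambda$, \ $\|k^{(j)}\|_\infty\le L^2\Lambda$, \ and \ $|k^{(j)}|*f_G\le\Lambda(f_G+1/n)$;
\item[(iii)] $\|k^{(j)}*f_G-f_G^{(j)}\|_\infty\le1/n$.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $y\varphi(y)$ decreases for $y\ge1$, we have $|\varphi'(y)|\le L\{\varphi(y)+\varphi(L)\}\le L\{\varphi(y)+1/n\}$. Mixing over $G$ gives (i). In particular $\log(f_G+1/n)$ is $L$-Lipschitz, so that
\begin{equation}
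\label{eq:shift}
f_G(z-x)\le e^{L|x|}\{f_G(z)+1/n\}.
\end{equation}
Fix a real, even Schwartz function $K$ whose Fourier transform $\widetilde K(\xi):=\int K(x)e^{-i\xi x}\dd x$ takes values in $[0,1]$ and equals $1$ on $[-2,2]$. Define
\[
k(x):=L^2K(L^2x)\,e^{-L^2x^2/2}.
\]
As $(1+t)e^{t-t^2/2}$ is bounded on $t\ge0$, we have $|k^{(j)}(x)|e^{L|x|}\le C'L^{2j+2}(|K|+|K'|)(L^2x)$ for an absolute constant $C'$. Together with~\eqref{eq:shift}, this gives (ii).

For (iii), let $\zeta,\zeta'$ be independent standard normal variables. Since $e^{-L^2x^2/2}=\EE e^{-iL\zeta x}$, we have $\widetilde k(\xi)=\EE\widetilde K\{(\xi+L\zeta)/L^2\}$. Hence $0\le1-\widetilde k(\xi)\le\PP(|\xi+L\zeta|>2L^2)$. Also $|\widetilde{f_G}(\xi)|\le e^{-\xi^2/2}$. By Fourier inversion, Cauchy--Schwarz and the Gaussian tail bound,
\[
\|k^{(j)}*f_G-f_G^{(j)}\|_\infty\le\EE\big[|\zeta'|^j\,\ind\{|\zeta'+L\zeta|>2L^2\}\big]\le e^{-L^4/(1+L^2)}\le e^{-L^2/2}\le\frac1n.\qedhere
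\]
\end{proof}

The next lemma is the main step. From here on we write
\[
g:=f_G-f,\qquad w:=f_G+f+2/n.
\]

\begin{lemm}[The posterior learns $f$ and $f'$]
\label{lem:core}
Assume~\eqref{eq:mass}. For $j\in\{0,1\}$,
\[
J_j:=\EE\int_{-L}^L\frac{(g^{(j)})^2}{w}\lesssim L^{4j}\Big(\eta+\frac{L^3}n\Big).
\]
\end{lemm}

\begin{proof}
Let $u:=\ind_{[-L,L]}\,g^{(j)}/w$. By Lemma~\ref{lem:kernel}(i), $|u|\le L^j\le\Lambda$. Thus $J_j=\EE\int ug^{(j)}=\EE\int u^2w$ is finite. Introduce the kernel estimate $\widehat f_j(z):=n^{-1}\sum_ik^{(j)}(z-X_i)$, and decompose
\[
g^{(j)}=\big(k^{(j)}*f_G-\widehat f_j\,\big)+\Delta .
\]
By Lemma~\ref{lem:kernel}(iii), applied to $G$ and to $G_{\bmu}$, we have $|\Delta|\le|\widehat f_j-k^{(j)}*f|+2/n$.

\medskip\noindent\textbf{The first term.}
Let $\Psi_G(y):=\int u(z)k^{(j)}(z-y)\,\dd z$, which depends on the data only through $G$. By Lemma~\ref{lem:kernel}(ii) and Cauchy--Schwarz, $|\Psi_G|\le\Lambda^2$ and
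\[
\int\Psi_G^2f_G\le\Lambda\int u^2\,(|k^{(j)}|*f_G)\le\Lambda^2\int u^2w.
\]
Apply~\eqref{eq:transfer} to $\psi_G=-\Psi_G/(4\Lambda^2)$, and use $e^x-1\le x+x^2$ for $|x|\le1$. This gives
\[
\EE\int u\,\big(k^{(j)}*f_G-\widehat f_j\,\big)=\EE\Big[\int\Psi_Gf_G-\Psi_G(X_1)\Big]\le4\Lambda^2\eta+\frac{J_j}4.
\]

\noindent\textbf{The second term.}
Being symmetric in the data, $\widehat f_j(z)$ has the same law as if it were computed from the independent observations $Z_1,\dots,Z_n$. Its mean is therefore $(k^{(j)}*f)(z)$. By Lemma~\ref{lem:kernel}(ii), its variance is at most
\[
n^{-1}\{(k^{(j)})^2*f\}(z)\le n^{-1}L^2\Lambda^2\{f(z)+1/n\}.
\]
Hence $\EE\Delta^2\le10\,n^{-1}L^2\Lambda^2(f+1/n)$ pointwise. Since $u\Delta\le u^2w/4+\Delta^2/w$ and $w\ge f+1/n$,
\[
\EE\int u\Delta\le\frac{J_j}4+\frac{20L^3\Lambda^2}n .
\]
Adding the two bounds gives $J_j/2\le\Lambda^2(4\eta+20L^3/n)$.
\end{proof}

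\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Let $s_G:=f_G'/f_G$, $s:=f'/f$ and $d_G:=s_G-s=\delta_G-\delta_{G_{\bmu}}$. Note that $|s(z)|\le|z|+M$.

\medskip\noindent\textbf{Step 1: Reduction to one coordinate.}
Every $\bt\in\TPE$ satisfies $R^2(\bt,\bmu)=n^{-1}\EE\|\bt(\bX)-\bth\|_2^2$. The right-hand side is minimized over all rules by $\EE[\bth\mid\bX]$. Evaluated at $\bX$, the first coordinate of $\widehat{\bmu}(\Pi)$ is $\EE[\delta_G(X_1)\mid\bX]$. Moreover, $\EE[\theta_1\mid X_1]=\delta_{G_{\bmu}}(X_1)$. By orthogonality and symmetry, followed by Jensen's inequality and Lemma~\ref{lem:shuffle},
\begin{align*}
R^2\big(\widehat{\bmu}(\Pi),\bmu\big)-\inf_{\bt\in\TPE}R^2(\bt,\bmu)
&\le\EE\big(\EE[\delta_G(X_1)\mid\bX]-\EE[\theta_1\mid\bX]\big)^2\\
&\le2\,\EE\,d_G^2(X_1)+C/n.
\end{align*}

\noindent\textbf{Step 2: From $X_1$ to $f_G$.}
Define
\[
S_G:=\{z:|z|\le L,\ |s_G(z)|\le L\},\qquad
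\psi_G:=\frac{d_G^2}{9L^2}\,\ind_{S_G}+\frac{s_G^2}{L^2}\,\ind\{|s_G|>L\}.
\]
On $S_G$ we have $|d_G|\le3L$. Off $S_G$, the larger of $|z|$ and $|s_G(z)|$ exceeds $L$, and $|d_G(z)|$ is at most three times that number. Therefore
\[
d_G^2(z)\le9L^2\psi_G(z)+9z^2\,\ind\{|z|>L\}.
\]
By Cauchy--Schwarz and the Gaussian tail bound, $\EE[X_1^2\ind\{|X_1|>L\}]\lesssim1/n$.

On $S_G$ we have $\psi_G\le1$, so $e^{\psi_G}-1\le d_G^2/L^2$. On $\{|s_G|>L\}$ we have $e^{\psi_G}\le e^{s_G^2/8}\le n^{-2}e^{s_G^2/4}$. Elsewhere $\psi_G=0$. For a fixed $G$, let $Y=U+\zeta$ with $U\sim G$ and $\zeta\sim\mathrm N(0,1)$ independent. Then $s_G(Y)=-\EE[\zeta\mid Y]$, so Jensen's inequality gives $\int e^{s_G^2/4}f_G\le\EE e^{\zeta^2/4}=\sqrt2$. Thus~\eqref{eq:transfer} yields
\[
\EE\,d_G^2(X_1)\lesssim L^2\eta+\EE\int_{S_G}d_G^2f_G+\frac{L^2}n.
\]

\noindent\textbf{Step 3: From scores to densities.}
Expanding $g'=s_Gf_G-sf$ verifies the identity
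\[
(f_G+f)\,d_G=2g'-(s_G+s)\,g.
\]
On $S_G$, it follows that $w|d_G|\le2|g'|+3L|g|+6L/n$. Since $w\ge f_G$ and $w\ge2/n$,
\[
d_G^2f_G\le d_G^2w\lesssim\frac{(g')^2+L^2g^2}{w}+\frac{L^2}n\quad\text{on }S_G.
\]
Integrating over $S_G\subseteq[-L,L]$ and applying Lemma~\ref{lem:core}, we obtain
\[
\EE\int_{S_G}d_G^2f_G\lesssim J_1+L^2J_0+\frac{L^3}n\lesssim L^4\Big(\eta+\frac{L^3}n\Big).
\]
Combine the three steps with $\eta\le2\varepsilon^2+C/n$ and $L^2\lesssim\log n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{sec:proofmain}

\begin{proof}
We show that~\eqref{eq:mass} holds with $\varepsilon=C\tau_n$, uniformly in $\bmu$. The result then follows from Theorem~\ref{thm:general} and the inequality $x-y\le(x^2-y^2)^{1/2}$ for $x\ge y\ge0$.

Choose $a_0\in(0,1/4]$ so that~\eqref{eq:Gamma} holds for all $\delta\le a_0$. Put
\[
a:=a_0n^{-1/(2+\kappa)}\ge a_0n^{-1/2},\qquad T:=\lceil\log n\rceil,\qquad F(z):=e^{-z^2/3}.
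\]

\noindent\textbf{Step 1: A mixture with $T$ atoms.}
By Carath\'eodory's theorem, there are points $u_1,\dots,u_T\in[-M,M]$ and probability weights $\lambda_1,\dots,\lambda_T$ whose moments of order less than $T$ agree with those of $G_{\bmu}$. The entire function $u\mapsto\varphi(z-u)$ is bounded by $CF(z)$ on the circle $|u|=eM$. By Cauchy's estimate, on $[-M,M]$ it differs from its Taylor polynomial of degree $T-1$ at $0$ by at most $Ce^{-T}F(z)$. Hence
\[
\Big|f(z)-\sum_{j=1}^T\lambda_j\varphi(z-u_j)\Big|\lesssim F(z)/n.
\]

\noindent\textbf{Step 2: An event of sufficient prior mass.}
By \citet{Seth}, $Q\sim\mathrm{DP}(\alpha,H)$ can be represented as placing masses $W_j=V_j\prod_{l<j}(1-V_l)$ at points $U_j$, $j\ge1$. Here $V_j\sim\mathrm{Beta}(1,\alpha)$ and $U_j\sim H$ are all independent. Write likewise $\lambda_j=v_j\prod_{l<j}(1-v_l)$, with $v_j\in[0,1]$ and $v_T=1$. Let $\mathcal B$ be the event that $A\le a$ and, for every $j\le T$,
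\[
|V_j-v_j|\le1/n,\qquad U_j\in[-M,M],\qquad|U_j-u_j|\le1/n.
\]
Each $V_j$ meets its constraint with probability at least $n^{-C}$. So does each $U_j$, because either base measure has a density bounded below on $[-M,M]$. By~\eqref{eq:Gamma},
\[
-\log\Pi(\mathcal B)\lesssim T\log n+\log(1/a)+a^{-\kappa}\lesssim\log^2n+n^{\kappa/(2+\kappa)}\lesssim n\tau_n^2.
\]

\noindent\textbf{Step 3: The divergence on $\mathcal B$.}
Let $\varphi(\cdot\,;v)$ denote the $\mathrm N(0,v)$ density, and set
\[
h(z):=\sum_{j=1}^TW_j\,\varphi(z-U_j;1+A)\le f_G(z).
\]
On $\mathcal B$ we have $\int h\ge V_T\ge1-1/n$, and hence $h\gtrsim\omega$. We also have $|W_j-\lambda_j|\le T/n$. For $|u|\le M$ and $1\le v\le5/4$, the function $\varphi(z-u;v)$ and its first derivatives in $u$ and $v$ are bounded by $CF(z)$. With Step~1, this gives $|f-h|\lesssim(T^2/n+a)F\lesssim aF$. Finally, using $\log x\le x-1$ and $\int F^2/\omega<\infty$,
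\[
\KL{f}{f_G}\le\int f\,\frac{f-h}h=\int\frac{(f-h)^2}h+1-\int h\lesssim a^2+\frac1n\lesssim\tau_n^2.
\]
Steps~2 and~3 establish~\eqref{eq:mass} with $\varepsilon=C\tau_n$.
\end{proof}

\end{document}
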